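# Infinitely many lattice surfaces with infinitely many special pseudo-Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calta and Schmidt found infinitely many lattice surfaces with a special affine pseudo-Anosov map, that is, one with vanishing Sah–Arnoux–Fathi invariant. Their construction gives one closed geodesic for each triangle group involved. Winsor recently found one commensurability class of lattice Veech groups, with cubic trace field, that has infinitely many such geodesics. We prove that there are infinitely many such commensurability classes, with trace fields of unbounded degree: the triangle group $\Delta(m,6,\infty)$ is an example whenever $12\mid m$. The proof rests on a trace identity for three parabolic matrices, which also recovers Winsor's theorem. We also find special pseudo-Anosov maps for five signatures that fail the hypotheses of Calta and Schmidt, including those of four Ward surfaces.

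## 1. Introduction

Let $S$ be a translation surface and $V\subset \mathrm{PSL}_2(\mathbb R)$ its projective Veech group. An affine pseudo-Anosov map of $S$ is *special* if its dilatation lies in the trace field of $S$. This is equivalent to the vanishing of its Sah–Arnoux–Fathi (SAF) invariant. We call the expanding direction of such a map a *special direction*.

Powers and conjugates of special maps are special, so the natural objects to count are the $V$-orbits of special directions. Throughout, commensurability is understood up to conjugacy.

Every hyperbolic triangle group $\Delta(m,n,\infty)$ is commensurable to a Veech group, by Bouw–Möller [BM] and Hooper [H].

### Previous results

**Calta–Schmidt** [CSch, Theorem 1]. *Suppose that $m,n$ are even and that the trace field of $\Delta(m,n,\infty)$ equals its invariant trace field. Then every translation surface with Veech group commensurable to $\Delta(m,n,\infty)$ has a special direction.*

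Their examples all come from a single element of the triangle group, the product of the half-turns about two adjacent elliptic vertices.

**Winsor** [Win, Theorems 1.1 and 1.2]. *Every translation surface with Veech group commensurable to the Hecke group $\Delta(2,18,\infty)$ has infinitely many orbits of special directions.*

Here the trace field is cubic. To my knowledge, this was the only commensurability class of lattice Veech groups known to have infinitely many orbits of special directions, or even of directions with vanishing SAF invariant.

Finitely many special orbits are known for several other Hecke groups, all with invariant trace field of degree 3 or 4; see [AS], [Win] and the references there. There are no special directions when the trace field has degree at most 2 [Mc1, DS]. Do–Schmidt [DS] and Strenner [St] give further constructions of special maps, in which the translation surface is not held fixed.

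### New results

The main theorem extends Winsor's conclusion from one commensurability class to infinitely many. For these classes it replaces the single geodesic of Calta and Schmidt by infinitely many.

**Theorem A.** *Let $m$ be a positive multiple of $12$, and put*
$$K=\mathbb Q\Big(\cos\frac{\pi}{m}\Big),\qquad \lambda=(2+\sqrt3)\cot\frac{\pi}{2m}.$$

1. *The invariant trace field of $\Delta(m,6,\infty)$ is $K$. For every $j\ge0$, this group contains a primitive hyperbolic element $W_j$ with eigenvalue $\lambda^{4j+2}\in K$. The attracting fixed points of the $W_j$ lie in pairwise distinct orbits.*

2. *Every translation surface $S$ with Veech group commensurable to $\Delta(m,6,\infty)$ has infinitely many orbits of special directions. More precisely, there is $c>0$ such that, for all large $T$, at least $c\log T$ orbits come from special maps of dilatation at most $T$.*

The field $K$ has conductor $2m$ and degree $\varphi(m)$. So these groups are pairwise incommensurable, and their trace fields have unbounded degree.

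In the standard form of Calta and Smillie [CSm], the directions with vanishing SAF invariant are exactly $\mathbb P^1(K)$. Theorem A therefore gives lattice Veech groups with trace field of arbitrarily large degree that have infinitely many orbits on the projective line over that field.

The elements $W_j$ come from a general construction.

**Theorem B.** *Let $s>0$ and $\lambda=s+\sqrt{s^2+1}$. Let $\Gamma$ be a Fuchsian group containing*
$$X=\begin{pmatrix}1&2s\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\2s&1\end{pmatrix},\qquad Z=\begin{pmatrix}1-s&s\\-s&1+s\end{pmatrix}.$$
*For $j\geq 0$ put*
$$W_j=Z\,\big(Y(XY)^j\big)^2 .$$
*Then $W_j$ has eigenvalues $\lambda^{\pm(4j+2)}$, and the attracting fixed points of the $W_j$ lie in infinitely many $\Gamma$-orbits.*

Words with two copies of a growing periodic block were used by Wilson [Wil] and McMullen [Mc2] for continued fractions in a fixed real quadratic field. Winsor used such words in $\Delta(2,18,\infty)$, checking the initial cases of his trace identities by computer in the cubic field. The identity in Theorem B has a free parameter $s$, which is what allows it to be applied to infinitely many groups.

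The last theorem concerns other signatures.

**Theorem C.**

1. *Let $(m,n)$ be one of*
$$(8,3),\quad(10,3),\quad(11,3),\quad(18,3),\quad(6,10).$$
*Then every translation surface with Veech group commensurable to $\Delta(m,n,\infty)$ has a special direction.*

2. *Let $n\in\{4,8,10,12\}$ and $2n\mid m$. Then $\Delta(m,n,\infty)$ contains a hyperbolic element with eigenvalues in the invariant trace field whose axis is not equivalent to the Calta–Schmidt axis.*

The first four pairs in part 1 fail the parity hypothesis of Calta and Schmidt. They belong to Ward's surfaces [Wa], which the introduction of [CSch] singles out as having resisted the search for such maps. The pair $(6,10)$ has greatest common divisor 2, so it fails the hypothesis on fields [H].

These five cases do not follow from the earlier ones by commensurability. Indeed, for finite $m\ne n$ the group $\Delta(m,n,\infty)$ is maximal [Si], so it equals its commensurator when it is non-arithmetic [Mar].

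I do not know whether every group in the Calta–Schmidt theorem has infinitely many special orbits. Theorem A proves this for the signatures $(12k,6,\infty)$.

## 2. Preliminaries

We identify the direction of a vector $(x,y)$ with $x/y\in\partial\mathbb H$, and we represent elements of $\mathrm{PSL}_2(\mathbb R)$ by matrices. In a Fuchsian group, the stabilizer of a hyperbolic fixed point is infinite cyclic. Its generators are the *primitive* hyperbolic elements fixing that point.

### 2.1 From groups to surfaces

The *invariant trace field* of a non-elementary Fuchsian group $\Gamma$ is
$$K_\Gamma=\mathbb Q(\operatorname{tr}\gamma^2:\gamma\in\Gamma).$$
It is a commensurability invariant [MR]. We use two known facts about a translation surface $S$ that has an affine pseudo-Anosov map of dilatation $\mu$.

* The trace field of $S$ equals $\mathbb Q(\mu+\mu^{-1})$ [KS, Appendix]. Applying this to the square of the map shows that it also equals $K_V$.
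* The map has vanishing SAF invariant if and only if $\mu\in\mathbb Q(\mu+\mu^{-1})$. See [CSm] and [DS, Theorem 1 and Proposition 1].

**Lemma 1.** *Suppose that the Veech group $V$ of $S$ is commensurable to a non-elementary Fuchsian group $\Gamma$. Let $\gamma_j\in\Gamma$ be hyperbolic elements with eigenvalues $\mu_j>1$ in $K_\Gamma$. Then there are integers $N,D\ge1$ and special maps $\phi_j$ of $S$, of dilatation $\mu_j^N$, with the following property. If the attracting fixed points of some set of the $\gamma_j$ represent $r$ distinct $\Gamma$-orbits, then the expanding directions of the corresponding $\phi_j$ represent at least $r/D$ distinct $V$-orbits.*

*Proof.* After replacing $S$ by an affine image, $\Gamma_0=\Gamma\cap V$ has finite index in both groups. Put $N=2\cdot[\Gamma:\Gamma_0]!$ and $D=[V:\Gamma_0]$.

Then $\gamma_j^{N/2}\in\Gamma_0$, so the matrix $\gamma_j^N$ is the derivative of an affine pseudo-Anosov map $\phi_j$. Its dilatation $\mu_j^N$ lies in $K_\Gamma=K_V$, so $\phi_j$ is special. Its expanding direction is the attracting fixed point of $\gamma_j$.

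Each $V$-orbit is a union of at most $D$ orbits of $\Gamma_0$, and hence meets at most $D$ orbits of $\Gamma$. ∎

### 2.2 Parabolic matrices

For $v=(p,q)\in\mathbb R^2$ put
$$N_v=\begin{pmatrix}-pq&p^2\\-q^2&pq\end{pmatrix},\qquad\text{so that}\qquad N_v\,x=\det(v,x)\,v .$$
For $G\in\mathrm{GL}_2(\mathbb R)$ and $t\in\mathbb R$ we have
$$G N_vG^{-1}=\frac{N_{Gv}}{\det G},\qquad N_{tv}=t^2N_v,\qquad \operatorname{tr}(N_vN_w)=-\det(v,w)^2. \tag{1}$$
In this notation the matrices of Theorem B are
$$X=I+2sN_{(1,0)},\qquad Y=I-2sN_{(0,1)},\qquad Z=I+sN_{(1,1)}. \tag{2}$$

### 2.3 The triangle groups

Let $m,n\geq3$, and put $\alpha=\pi/m$ and $\beta=\pi/n$. Conjugating the generators in [CSch, §3.1] by $z\mapsto(z+\cos\alpha)/\sin\alpha$ gives $\Delta(m,n,\infty)=\langle A,B\rangle$, where
$$A=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix},\qquad h=\frac{2(\cos\alpha+\cos\beta)}{\sin\alpha}.$$
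The element $C=AB$ has trace $-2\cos\beta$, and
$$\Delta(m,n,\infty)=\langle B\rangle*\langle C\rangle\cong\mathbb Z/m*\mathbb Z/n .$$
By (1), for all integers $d$ and $l$,
$$B^dA^lB^{-d}=I+lh\,N_{(\cos d\alpha,\,-\sin d\alpha)}. \tag{3}$$

The invariant trace field is (see [MR] or [H, §10])
$$K_{m,n}=\mathbb Q(\cos2\alpha,\ \cos2\beta,\ \cos\alpha\cos\beta).$$

**Lemma 2.** *Put $\lambda_{m,n}=\cot(\alpha/2)\cot(\beta/2)$. Then*
$$\lambda_{m,n}-\lambda_{m,n}^{-1}=\frac{h}{\sin\beta}.$$
*If $2n\mid m$, then $K_{m,n}=\mathbb Q(\cos\alpha)$ and $\lambda_{m,n}^2\in K_{m,n}$.*

*Proof.* The half-angle formulas give
$$\lambda_{m,n}^{\pm1}=\frac{(1\pm\cos\alpha)(1\pm\cos\beta)}{\sin\alpha\sin\beta}.$$
Subtracting these two expressions gives the first claim. Dividing them shows that $\lambda_{m,n}^2\in\mathbb Q(\cos\alpha,\cos\beta)$.

Suppose $2n\mid m$. Then $\beta$ is an integer multiple of $2\alpha$, so $\cos\beta\in\mathbb Q(\cos2\alpha)\subset K_{m,n}$. Since $\cos\beta\neq0$, we get $\cos\alpha\in K_{m,n}$. Conversely, all three generators of $K_{m,n}$ are polynomials in $\cos\alpha$ with integer coefficients. ∎

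We also need a normal form. For $l\ge1$ let
$$P_l=(CB^{-1})^{l-1}C .$$
This is a reduced word that begins and ends with $C$ and contains $l$ letters $C$. Since $A^l=P_lB^{-1}$, for $l,l'\ge1$ we have
$$A^{l}B^{d}A^{-l'}B^{d'}=P_l\,B^{d}\,P_{l'}^{-1}B^{d'}. \tag{4}$$
Any product of words of the form (4), in which no $d$ or $d'$ is divisible by $m$, is therefore cyclically reduced.

Two cyclically reduced words of length at least 2 in a free product are conjugate if and only if they are cyclic permutations of each other [MKS, Theorem 4.2]. In particular, such a word represents a proper power only if it is a repetition of a shorter word.

## 3. Proof of Theorem B

**The trace identity.** Put
$$e=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g=\begin{pmatrix}2s&1\\1&0\end{pmatrix}.$$
These are auxiliary matrices of determinant $-1$. They satisfy $ge=X$ and $eg=Y$, and hence $g^2=XY$. The eigenvalues of $g$ are $\lambda$ and $-\lambda^{-1}$.

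Write $a=2j+1$ and
$$M=Y(XY)^j=eg^a,\qquad\text{so that}\qquad W_j=ZM^2 .$$
By the Cayley–Hamilton theorem, $g^a=Fg+F'I$ for some real numbers $F,F'$. Evaluating at the two eigenvalues, and using that $a$ is odd, gives
$$F=\frac{\lambda^a+\lambda^{-a}}{\lambda+\lambda^{-1}}.$$
Thus $M=FY+F'e$. Directly from the matrices,
$$\operatorname{tr}Y=2,\qquad \operatorname{tr}e=0,\qquad \operatorname{tr}(ZY)=2+2s^2,\qquad \operatorname{tr}(Ze)=0 .$$
Therefore
$$\operatorname{tr}M=2F,\qquad \operatorname{tr}(ZM)=2(1+s^2)F .$$
Since $\det M=1$, we have $M^2=(\operatorname{tr}M)M-I$. Using $4(1+s^2)=(\lambda+\lambda^{-1})^2$, we obtain
$$\operatorname{tr}W_j=\operatorname{tr}M\cdot\operatorname{tr}(ZM)-2=(\lambda^a+\lambda^{-a})^2-2=\lambda^{2a}+\lambda^{-2a}.$$
So the eigenvalues of $W_j$ are $\lambda^{\pm2a}=\lambda^{\pm(4j+2)}$.

**Infinitely many orbits.** The matrix $g$ has orthogonal eigenvectors $u=(\lambda,1)$ and $v=(1,-\lambda)$, with eigenvalues $\lambda$ and $-\lambda^{-1}$ respectively. Hence $\lambda^{-a}g^a\to\Pi$ as $j\to\infty$, where $\Pi$ is the orthogonal projection onto $\mathbb Ru$. It follows that
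$$\lambda^{-2a}W_j\longrightarrow W_\infty:=Ze\Pi e\Pi .$$

By the trace identity, $W_\infty$ has trace $1$ and determinant $0$. Its kernel is therefore exactly $\mathbb Rv$. Because its eigenvalues are distinct, the expanding and contracting eigenlines of $W_j$ converge to the image and the kernel of $W_\infty$. These are distinct lines, so the axes of the $W_j$ converge to a geodesic in $\mathbb H$.

Suppose that the attracting fixed points of the $W_j$ lie in finitely many $\Gamma$-orbits. Two hyperbolic elements of $\Gamma$ that share a fixed point have the same axis, so the axes also lie in finitely many orbits. The orbit of an axis is locally finite, because $\Gamma$ acts properly discontinuously and the axis is compact modulo its stabilizer. The convergent sequence of axes is therefore eventually constant.

Thus for large $j$ the contracting eigenline of $W_j$ is $\mathbb Rv$, and $W_jv=\lambda^{-2a}v\to0$. On the other hand, $g^av=-\lambda^{-a}v$, so
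$$W_jv=-Ze\,(\lambda^{-a}g^a)\,ev\longrightarrow-Ze\,\Pi\, ev .$$
This limit is nonzero, since $\langle ev,u\rangle=1-\lambda^2\ne0$. This contradiction proves Theorem B. ∎

**Remark (Winsor's theorem).** Let $\ell=2\cos(\pi/18)$. The Hecke group $\Delta(2,18,\infty)$ contains
$$U=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\\ell&1\end{pmatrix}.$$
Take $s=2\ell^2$ and $G=\begin{pmatrix}1&1\\-\ell&\ell\end{pmatrix}$. By (1) and (2),
$$GXG^{-1}=L^{-1}U^2L,\qquad GYG^{-1}=LU^{-2}L^{-1},\qquad GZG^{-1}=U^4 .$$
Winsor observes that $16\ell^4+2=u_{18}^2+u_{18}^{-2}$, where $u_{18}=2\ell^4-4\ell^2+1$. Hence $\lambda=u_{18}$, which lies in the invariant trace field $\mathbb Q(\ell^2)$. His theorem now follows from Theorem B and Lemma 1.

## 4. Proof of Theorem A

Take $n=6$ and $12\mid m$, and write $\Delta=\Delta(m,6,\infty)$.

Since $\cot(\pi/12)=2+\sqrt3$, the number $\lambda$ of Theorem A is $\lambda_{m,6}$. By Lemma 2, the invariant trace field is $K=\mathbb Q(\cos(\pi/m))$, and $\lambda^2\in K$.

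Because $\sin\beta=\tfrac12$, the same lemma gives $\lambda-\lambda^{-1}=2h$. So if we set
$$s=h=\frac{2\cos(\pi/m)+\sqrt3}{\sin(\pi/m)},$$
then $\lambda=s+\sqrt{s^2+1}$.

**The three parabolics lie in $\Delta$.** For $d=0$, $m/2$ and $-m/4$, the unit vector in (3) is $(1,0)$, $(0,-1)$ and $(1,1)/\sqrt2$ respectively. Comparing with (2) gives
$$X=A^2,\qquad Y=B^{m/2}A^{-2}B^{-m/2},\qquad Z=B^{-m/4}A^2B^{m/4}. \tag{5}$$
By Theorem B, the element $W_j=Z\big(Y(XY)^j\big)^2$ of $\Delta$ has eigenvalue $\lambda^{4j+2}\in K$.

**Each $W_j$ is primitive.** Write
$$W_j=Z\,(YX)^j\,Y^2\,(XY)^j,$$
and regard this as a cyclic product of $4j+2$ blocks, counting $Y^2$ as one block. By (5), each block has the form $B^rA^lB^{-r}$, with the following values.

| block | $Z$ | $X$ | $Y$ | $Y^2$ |
|---|---|---|---|---|
| $r$ | $-m/4$ | $0$ | $m/2$ | $m/2$ |
| $l$ | $2$ | $2$ | $-2$ | $-4$ |

Cyclically consecutive blocks have values of $l$ of opposite sign, and values of $r$ that are distinct modulo $m$. So $W_j$ is conjugate to a product of $2j+1$ words of the form (4) in which no $d$ or $d'$ is divisible by $m$. This product is cyclically reduced.

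Now read off only its letters from $\langle C\rangle$. Each is $C$ or $C^{-1}$, and these two are distinct because $C$ has order 6. The maximal cyclic runs of equal letters correspond to the blocks and have lengths $|l|$. Exactly one run has length 4. The word is therefore not a repetition of a shorter word, and $W_j$ is not a proper power in $\Delta$.

**The orbits are distinct.** Suppose that $\gamma\in\Delta$ carries the attracting fixed point of $W_i$ to that of $W_j$. Then $\gamma W_i\gamma^{-1}$ and $W_j$ both generate the stabilizer of this point, so $\gamma W_i\gamma^{-1}=W_j^{\pm1}$. Comparing eigenvalues gives $i=j$. This proves part 1.

**Surfaces.** Apply Lemma 1 to the $W_j$. It gives special maps $\phi_j$ of $S$ with dilatation $\lambda^{N(4j+2)}$. The expanding directions of $\phi_0,\dots,\phi_J$ represent at least $(J+1)/D$ orbits of the Veech group. Taking the largest $J$ with $\lambda^{N(4J+2)}\le T$ proves part 2. ∎

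## 5. Proof of Theorem C

For integers $r\ge1$ and $0<d<m$, consider the element
$$E_{r,d}=AB^dA^{-r}B^{-d}\in\Delta(m,n,\infty).$$
By (1) and (3),
$$\operatorname{tr}E_{r,d}=2+\tau^2,\qquad\text{where}\quad \tau=\sqrt r\,h\sin d\alpha .$$
So if $\tau=\mu-\mu^{-1}$ with $\mu>0$, then $E_{r,d}$ has eigenvalues $\mu^{\pm2}$. In each case we find $r$, $d$ and $\mu$ with
$$\mu-\mu^{-1}=\tau\qquad\text{and}\qquad\mu^2\in K_{m,n}. \tag{6}$$

### Part 1

By Lemma 1, it suffices to verify (6).

When $n=3$, put $x=\alpha/2$. Then $K_{m,3}=\mathbb Q(\cos\alpha)$, and
$$h\sin\alpha=1+2\cos\alpha=\frac{\sin3x}{\sin x}.$$
We use the identity $\cos^2p-\sin^2q=\cos(p+q)\cos(p-q)$.

**The pairs $(8,3)$, $(10,3)$ and $(18,3)$.** Take $\mu=\cos3x/\sin x$. Then
$$\mu^2=\frac{1+\cos3\alpha}{1-\cos\alpha}\in K_{m,3},\qquad \mu-\mu^{-1}=\frac{\cos2\alpha\,\cos\alpha}{\sin x\,\cos3x}.$$
After clearing denominators, the equation $\mu-\mu^{-1}=\tau$ becomes
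$$2\sqrt r\,\sin d\alpha\,\sin3\alpha=\sin4\alpha .$$
It holds for the following choices.

* For $m=8$ take $(r,d)=(2,1)$, since $2\sqrt2\,\sin\frac\pi8\cos\frac\pi8=1$.
* For $m=10$ take $(r,d)=(1,2)$, since $2\sin\frac\pi5\cos\frac\pi5=\sin\frac{2\pi}5$.
* For $m=18$ take $(r,d)=(1,4)$, since $2\sin3\alpha=1$.

**The pair $(11,3)$.** Take $r=d=1$ and $\mu=\cos3x/\sin2x$. Then
$$\mu^2=\frac{1+\cos3\alpha}{1-\cos2\alpha}\in K_{11,3}.$$
Since $11x=\pi/2$, we have $\cos5x=\sin6x$. Hence
$$\mu-\mu^{-1}=\frac{\cos5x\,\cos x}{\sin2x\,\cos3x}=\frac{\sin6x}{2\sin x\,\cos3x}=\frac{\sin3x}{\sin x}=\tau .$$

**The pair $(6,10)$.** Here $\sin\alpha=\frac12$ and $\sin\beta=\frac{\sqrt5-1}{4}$, so
$$\sin\alpha\sin\beta=\sin^2\alpha-\sin^2\beta=\frac{\sqrt5-1}{8}. \tag{7}$$
Put $\sigma=(\alpha+\beta)/2$ and $\delta=(\alpha-\beta)/2$. Take $r=d=1$ and $\mu=\sin\sigma/\sin\delta$. Using (7) and the identity $\sin^2p-\sin^2q=\sin(p+q)\sin(p-q)$, we get
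$$\mu-\mu^{-1}=\frac{\sin\alpha\sin\beta}{\sin\sigma\sin\delta}=\frac{\sin2\sigma\sin2\delta}{\sin\sigma\sin\delta}=4\cos\sigma\cos\delta=2(\cos\alpha+\cos\beta)=\tau .$$

The field $K_{6,10}$ contains $\cos\alpha\cos\beta$. It also contains $\cos2\beta=(1+\sqrt5)/4$, and hence $\sin\alpha\sin\beta$ by (7). So it contains $\cos(\alpha\pm\beta)$, and
$$\mu^2=\frac{1-\cos(\alpha+\beta)}{1-\cos(\alpha-\beta)}\in K_{6,10}.$$
This proves part 1.

### Part 2

Choose $r$ and $d$ from the following table. In each case $d$ is an integer because $n\mid m$.

| $n$ | $4$ | $8$ | $10$ | $12$ |
|---|---|---|---|---|
| $d\alpha$ | $\pi/2$ | $3\pi/8$ | $3\pi/10$ | $5\pi/12$ |
| $\sin\beta\,\sin d\alpha$ | $1/\sqrt2$ | $1/\sqrt8$ | $1/4$ | $1/4$ |
| $r$ | $2$ | $8$ | $16$ | $16$ |

In every column $\sqrt r\,\sin\beta\,\sin d\alpha=1$, so $\tau=h/\sin\beta$. By Lemma 2, (6) holds with $\mu=\lambda_{m,n}$.

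The Calta–Schmidt element is $B^{m/2}C^{n/2}$. If its axis were equivalent to that of $E_{r,d}$, then some nonzero powers of these two elements would be conjugate.

By (4), the letters from $\langle C\rangle$ in the cyclically reduced form of any nonzero power of $E_{r,d}$ are $C^{\pm1}$. For a nonzero power of $B^{m/2}C^{n/2}$, they are all $C^{n/2}$. Since $n\ge4$, we have $C^{n/2}\neq C^{\pm1}$, so no such powers are conjugate. ∎
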